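\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cA}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Comment on the Maxwell-like Equations of S. Bruce and V. V. Dvoeglazov: Free Fields of Any Spin up to Local Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The correspondence between $j=1/2$ equations and Maxwell-like equations is extended to a necessary and sufficient criterion for two systems of free fields of arbitrary spins to be related by an invertible differential substitution. For massless fields, real or complex, five sums over the helicities are a complete set of invariants. In particular, four Maxwell fields with eight real scalars are equivalent to seven Weyl fields with one field of helicity $3/2$. No smaller system of massless bosonic equations is equivalent to a fermionic one.
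\end{abstract}

In ref.~\cite{Dv} the $j=1/2$ equations for self/anti-self charge conjugate spinors are rewritten as the Maxwell-like system
\begin{equation}\label{dv}
\alpha^\mu p_\mu\Psi_2=me^{-i\chi}\Psi_1\,,\qquad
\overline\alpha^\mu p_\mu\Psi_1=me^{i\chi}\Psi_2\,.
\end{equation}
The columns $\Psi_{1,2}$ are built of ${\bf E}\mp i{\bf B}$ and of additional components $E^0\mp iB^0$. The $4\times4$ matrices $\alpha^i=-\overline\alpha^i$ obey the Pauli algebra, and $\alpha^0=\overline\alpha^0=1$.\footnote{We read (\ref{dv}) as differential equations for two independent complex columns. The momentum-space conjugation and the sign-of-frequency factor that also occur in \cite{Dv} are not differential conditions, and we do not impose them.} This extends to $m\ne0$ the description of Weyl neutrinos by Bruce~\cite{Bruce}. Both works treat one pair of spins, and in both the additional components act as sources of ${\bf E}$ and ${\bf B}$. One may ask whether a better substitution would decouple them and, more generally, which equations of different spin can describe one another.

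We answer these questions for all spins and all linear differential substitutions. Denote by $F_n$, $n\in\mathbb Z$, the complex massless field of helicity $n/2$. In the spinor notation of~\cite{PR} its equation is
\begin{equation}\label{zrm}
\partial^{A_1}{}_{A'}\phi_{A_1\dots A_n}=0\ \ (n>0),\qquad
\Box\phi=0\ \ (n=0),\qquad
\partial_A{}^{A_1'}\phi_{A'_1\dots A'_{|n|}}=0\ \ (n<0),
\end{equation}
with symmetric $\phi$. Thus $F_1$ is the Weyl field and $F_2$ is the Maxwell field without any additional components. A complex field of mass $m>0$ and spin $j$ is a symmetric spinor $\phi_{A_1\dots A_{2j}}$ subject only to the Klein--Gordon equation; the other spinors of the Dirac--Fierz--Pauli system are its derivatives.

A \emph{complex multiplet} is a finite direct sum of these fields. Its massless part is specified by a list $n_1,\dots,n_N$. A \emph{real massless multiplet} is a finite sum of real scalars and of fields $F_n$, $n>0$, regarded as real systems. Its list is that of its complexification: a real scalar contributes $0$, and $F_n$ contributes both $n$ and $-n$.

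Fix a connected open subset $\Omega$ of Minkowski space. A \emph{local map} is a linear differential operator of finite order, with smooth coefficients on $\Omega$, that takes smooth local solutions of one multiplet into solutions of another. Two operators that agree on solutions are identified. For real multiplets the operator is only real-linear, so it may involve complex conjugation. Two multiplets are \emph{equivalent}, $X\cong X'$, if there is a local map between them with a local inverse. No covariance is required.

\medskip
\noindent{\bf Theorem.} {\it
(a) Two complex multiplets are equivalent if and only if they have the same number $\sum(2j+1)$ of polarizations at every mass $m>0$, and their massless parts have the same five sums
\begin{equation}\label{five}
N,\qquad \sum_i n_i\,,\qquad \sum_i n_i^2\,,\qquad \sum_i n_i^3\,,\qquad \sum_i |n_i|\,(n_i^2-1)\,.
\end{equation}
(b) Two real massless multiplets are equivalent if and only if they have the same sums (\ref{five}), of which the second and the fourth vanish identically.

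In both cases the equivalence can be chosen with polynomial coefficients.}
\medskip

We first find all local maps and show that the sums are invariant. Then we construct equivalences after adding the same spectator fields to both sides, and in the last step we remove the spectators.

All helicities can be described by one equation~\cite{Vas}. To a solution of $F_n$, $n\ge0$, attach the formal series
\[
\Phi(x;y,\bar y)=\sum_{k\ge0}\frac{(y^B\bar y^{B'}\partial_{BB'})^k}{(n+k)!\,k!}\;y^{A_1}\cdots y^{A_n}\phi_{A_1\dots A_n}(x)\,,
\qquad \partial_{BB'}=\frac{\partial}{\partial x^{BB'}}\,.
\]
For $n<0$ exchange primed and unprimed spinors. On solutions of (\ref{zrm}) all derivatives of $\phi$ are totally symmetric spinors~\cite{PR}. Hence these solutions correspond one-to-one to the formal solutions of
\begin{equation}\label{unf}
\partial_{AA'}\Phi=\frac{\partial^2\Phi}{\partial y^A\partial\bar y^{A'}}\,,\qquad
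H\Phi=n\Phi\,,\qquad
H=y^A\frac{\partial}{\partial y^A}-\bar y^{A'}\frac{\partial}{\partial\bar y^{A'}}\,.
\end{equation}
The first equation is preserved by the operators
\[
a_A=\frac{\partial}{\partial y^A}\,,\qquad \bar a_{A'}=\frac{\partial}{\partial\bar y^{A'}}\,,\qquad
b^A=y^A+x^{AA'}\bar a_{A'}\,,\qquad \bar b^{A'}=\bar y^{A'}+x^{AA'}a_A\,.
\]
Put $Z^I=(b^A,\bar a_{A'})$ and $W_I=(a_A,-\bar b^{A'})$, $I=1,\dots,4$. A direct computation gives
\begin{equation}\label{weyl}
[W_I,Z^J]=\delta_I^J\,,\quad [Z^I,Z^J]=[W_I,W_J]=0\,,\quad
Z^IW_I=H-2\,,\quad W_IZ^I=H+2\,.
\end{equation}
The $Z^I$ are local maps $F_n\to F_{n+1}$, and the $W_I$ are local maps $F_n\to F_{n-1}$. On $\phi=y^{A_1}\cdots y^{A_n}\phi_{A_1\dots A_n}/n!$ they act by
\begin{equation}\label{expl}
\begin{aligned}
\bar a_{A'}\phi&=\tfrac1{n+1}\,y^B\partial_{BA'}\phi\,, & b^A\phi&=y^A\phi+x^{AA'}\bar a_{A'}\phi &&(n\ge0),\\
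a_A\phi&=\partial\phi/\partial y^A\,, & \bar b^{A'}\phi&=x^{AA'}a_A\phi &&(n\ge1),
\end{aligned}
\end{equation}
and by the conjugate formulas in the remaining cases.

Let $\cA$ be the Weyl algebra generated by $Z$ and $W$. We consider only $\cA$-modules spanned by eigenvectors of $H$ with integer eigenvalues, called weights. Put
\[
M_n=\cA/\cA(H-n)\,,\qquad R=\CC[Z,W]/(Z^IW_I)\,.
\]
The commutative ring $R$ is a domain of dimension $7$, singular only at the origin. If $M_n$ is filtered by degree in $Z,W$, then $\gr M_n$ is a free $R$-module with one generator of weight $n$.

\medskip
\noindent(I) {\it Every local map $F_n\to F_{n'}$ is given by exactly one element of $M_n$ of weight $n'$.}
\medskip

To prove this, apply the map to the plane wave $\lambda_{A_1}\cdots\lambda_{A_n}\exp(x^{AA'}\lambda_A\bar\lambda_{A'})$. Here $\lambda$ and $\bar\lambda$ are independent complex spinors, and for $n<0$ the prefactor is built of $\bar\lambda$. The result is the same exponential times a spinor $t(x;\lambda,\bar\lambda)$, which is polynomial in $\lambda,\bar\lambda$ with $\deg\lambda-\deg\bar\lambda=n$. Since the derivatives of a solution are symmetric spinors, the map vanishes if and only if $t=0$.

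For $n'>0$ the equation of $F_{n'}$ reads
\[
(\partial^{A_1}{}_{A'}+\lambda^{A_1}\bar\lambda_{A'})\,t_{A_1\dots A_{n'}}=0\,.
\]
Its part of highest degree in $\lambda,\bar\lambda$ says that the top part of $t$ is $\lambda_{A_1}\cdots\lambda_{A_{n'}}\kappa$ with a polynomial $\kappa$. The next part, contracted with $\bar\lambda^{A'}$, gives
\begin{equation}\label{kill}
\lambda^A\bar\lambda^{A'}\partial_{AA'}\kappa=0\,.
\end{equation}
The case $n'<0$ is symmetric. For $n'=0$ the top part of the wave equation gives (\ref{kill}) for the top part $\kappa$ of $t$.

Equation (\ref{kill}) is the Killing spinor equation. Its symbol is injective at every non-zero complex covector, so by the Nullstellensatz its solutions on $\Omega$ are polynomial in $x$. The solutions of bidegree $(k,l)$ in $(\lambda,\bar\lambda)$ form a space of dimension
\[
\tfrac1{12}(k+1)(k+2)(l+1)(l+2)(k+l+3)\,,
\]
see \cite[Lemma 2.1]{PA}. This equals $\binom{k+3}3\binom{l+3}3-\binom{k+2}3\binom{l+2}3$, the dimension of the part of $R$ of bidegree $(k,l)$ in $(W,Z)$. The substitution
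\begin{equation}\label{sub}
a\to\lambda\,,\qquad \bar a\to\bar\lambda\,,\qquad b^A\to x^{AA'}\bar\lambda_{A'}\,,\qquad \bar b^{A'}\to x^{AA'}\lambda_A
\end{equation}
sends $R$ into the solutions of (\ref{kill}). It is injective, because for complex $x$ the right-hand sides fill a dense subset of the quadric $Z^IW_I=0$. By the dimension count it is bijective.

The generating functions of the plane waves add up to $\exp(x^{AA'}\lambda_A\bar\lambda_{A'}+y^A\lambda_A+\bar y^{A'}\bar\lambda_{A'})$. Acting on this exponential, we see that the $\kappa$ of an element of $M_n$ is obtained from its leading term by (\ref{sub}). Hence a non-zero element gives a non-zero map. Also, the degree of any local map can be lowered by subtracting an element of $M_n$. Induction on the degree proves (I).

A homomorphism $M_{n'}\to M$ is the same thing as a vector of weight $n'$ in $M$. So the modules $M_n$ are projective in our category. By (I), \emph{two massless multiplets are equivalent if and only if their modules $M(X)=\bigoplus_i M_{n_i}$ are isomorphic}, and all local maps between them have polynomial coefficients.

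Complex conjugation of fields induces the antilinear involution $a\leftrightarrow\bar a$, $b\leftrightarrow\bar b$ of $\cA$, which sends $H$ to $-H$ and exchanges $M_n$ with $M_{-n}$. The module of a real multiplet therefore carries a conjugation. Real-linear local maps correspond to the homomorphisms that commute with conjugation. In the real case all modules below carry a conjugation, and all submodules and homomorphisms respect it. Projectivity persists, since a lift can be averaged with its conjugate.

We can now dispose of the masses. Consider a local map from the Klein--Gordon scalar of mass $m>0$ to one of mass $m'\ge0$, $m'\neq m$. It sends $e^{\xi\cdot x}$ to $t(x,\xi)e^{\xi\cdot x}$, where $t$ is a polynomial in $\xi$ modulo $\xi^2+m^2$, and
\[
\Box t+2\xi\cdot\partial t+(m'^2-m^2)\,t=0\,.
\]
Suppose there is a non-zero solution, and take one of least degree in $\xi$. Its top part, at $\xi=\lambda\bar\lambda$, obeys (\ref{kill}) and is thus polynomial in $x$. The $x$-derivatives of $t$ are again solutions, so we may assume that the top part is a non-zero constant in $x$. Then $\partial_\mu t$ has smaller degree and must vanish. The equation now gives $t=0$, a contradiction.

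The components of massless fields obey the wave equation. It follows that a massive field has no non-zero local map to a field of any other mass. An equivalence and its inverse are thus block triangular, and they induce equivalences at each mass separately. The part of mass $m>0$ consists of $K=\sum(2j+1)$ Klein--Gordon scalars. An equivalence of order $c$ between $K$ and $K'$ scalars maps the $(k+c)$-jets of solutions at a point onto the $k$-jets. The dimension of the space of $k$-jets of solutions is a polynomial in $k$, so $k\to\infty$ gives $K\ge K'$. By symmetry $K=K'$. This settles the massive part of the theorem, and from now on all fields are massless.

Let us show that the sums (\ref{five}) are necessary. It is enough to do so in the complex case. Let $G$ be a finitely generated $R$-module graded by weight. Each $\operatorname{Tor}^R_i(G,R/(W))$ is a finitely generated graded module over $R/(W)=\CC[Z]$. For $i>7$ it is supported at the origin, because $R$ is regular elsewhere, and so its Hilbert polynomial is zero. The alternating sum $\eta_G(k)$ of these Hilbert polynomials is therefore finite, and it is additive in short exact sequences.

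Filter a finitely generated $\cA$-module $M$ by means of a finite set of generating weight vectors. Then $\gr M$ is an $R$-module of the above kind, and $\eta_{\gr M}$ does not depend on the filtration. Indeed, following~\cite{Gin}, two such filtrations $\Gamma,\Gamma'$ are joined, up to a shift, by finitely many of the filtrations $\Gamma^{(s)}_k=\Gamma_k+\Gamma'_{k+s}$. Neighbours satisfy $\Gamma^{(s)}_k\subset\Gamma^{(s+1)}_k\subset\Gamma^{(s)}_{k+1}$. The natural map between their graded modules has both kernel and cokernel isomorphic to $\bigoplus_k\Gamma^{(s+1)}_k/\Gamma^{(s)}_k$, so the two values of $\eta$ agree. For $M=M(X)$ we obtain the invariant polynomial
\[
\eta(k)=\sum_i\binom{k-n_i+3}{3}\,,
\]
which determines the first four sums.

For the fifth sum we use the simple modules $\CC[Z]=\cA/\sum_I\cA W_I$ and $\CC[W]=\cA/\sum_I\cA Z^I$. By (\ref{weyl}), their homogeneous parts of degree $k$ have weights $k+2$ and $-k-2$ respectively. Hence
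\begin{equation}\label{q}
\begin{aligned}
q_+&=\dim\operatorname{Hom}(M(X),\CC[Z])=\sum_{n_i\ge2}\binom{n_i+1}3\,,\\
q_-&=\dim\operatorname{Hom}(M(X),\CC[W])=\sum_{n_i\le-2}\binom{|n_i|+1}3
\end{aligned}
\end{equation}
are invariants. The fifth sum is $6(q_++q_-)$, so necessity is proved. Since $6(q_+-q_-)=\sum(n_i^3-n_i)$, the sums (\ref{five}) in turn determine $q_+$ and $q_-$.

We turn to the construction of equivalences. Take four anticommuting variables $\theta^I$ and an integer $c$. Consider polynomials in $\theta$ whose coefficients in degree $k$ are solutions of $F_{c+2-k}$. On them (\ref{weyl}) gives
\begin{equation}\label{Q}
Q=\theta^IW_I+Z^I\frac{\partial}{\partial\theta^I}\,,\qquad
Q^2=Z^IW_I+\theta^I\frac{\partial}{\partial\theta^I}=(c-k)+k=c\,.
\end{equation}
The operator $Q$ exchanges even and odd $k$. For $c\ne0$ its inverse is $Q/c$, so
\begin{equation}\label{kos}
F_{c+2}\oplus6F_c\oplus F_{c-2}\ \cong\ 4F_{c+1}\oplus4F_{c-1}\qquad(c\ne0).
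\end{equation}
By (\ref{expl}), this equivalence and its inverse are of first order, with coefficients at most linear in $x$.

Suppose that $X$ and $X'$ have the same sums, and form the formal difference of their lists. The relations (\ref{kos}) with $c>0$ eliminate all $n\ge3$, and they involve only $n\ge-1$. Those with $c<0$ eliminate all $n\le-3$, and they involve only $n\le1$. What remains is an integer combination of $F_{-2},\dots,F_2$ with vanishing invariants. It is zero: $q_\pm$ give the coefficients of $F_{\pm2}$, and the first three sums give the others. Thus the difference is an integer combination of the relations (\ref{kos}), and
\begin{equation}\label{stab}
X\oplus Y\cong X'\oplus Y
\end{equation}
for some multiplet $Y$. In the real case we use the relations with $c>0$, regarded as real ones. They leave a combination of the Maxwell, Weyl and real scalar fields, whose coefficients vanish by $q_+$, $\sum n_i^2$ and $N$ in this order. So (\ref{stab}) holds in the real case as well.

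The last two identities in (\ref{weyl}) show that $M_n$ is a direct summand of $M_{n-1}^{\oplus4}$ if $n\ne2$, and of $M_{n+1}^{\oplus4}$ if $n\ne-2$. Consequently $M_n$ is a summand of a sum of copies of $M_2$ if $n\ge-1$, and of copies of $M_{-2}$ if $n\le1$. After enlarging $Y$, we may assume that $M(Y)$ is a direct sum of modules $T$ of the following form:
\begin{equation}\label{T}
T=M_2\ \text{ or }\ M_{-2}\quad(\text{complex case, } r=1),\qquad
T=M_2\oplus M_{-2}\quad(\text{real case, } r=2).
\end{equation}
Here $r$ is the number of summands. Relations with $c>0$ are used only if $q_+>0$, and those with $c<0$ only if $q_->0$. Hence we may also assume that $M_{\pm2}$ occurs only if $q_\pm>0$.

It remains to cancel these modules. Write $M^\circ$ for the space of vectors of weight zero in $M$; in the real case take only those fixed by conjugation. Then $M\mapsto M^\circ$ is an exact functor to modules over $U=M_0^\circ$, the algebra of local maps from the scalar field to itself. The complex algebra $U$ is generated by the $Z^IW_J$, with $Z^IW_I=-2$, and is a quotient of the enveloping algebra of $sl_4$. Its graded algebra is the coordinate ring of the six-dimensional variety of traceless $4\times4$ matrices of rank at most one. Thus $U$ is a Noetherian domain.

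The algebra $U$ is also simple. That variety consists of the origin and one $SL_4$-orbit, so every non-zero two-sided ideal has finite codimension. But the quadratic Casimir operator of $sl_4$ takes in $U$ the value
\[
Z^IW_JZ^JW_I-\tfrac14(Z^IW_I)^2=-2-1=-3\,,
\]
whereas it is non-negative on finite-dimensional modules. So there is no proper non-zero ideal. The real form of $U$ inherits these properties.

A non-zero finitely generated $U$-module has a Hilbert polynomial with leading term $e\,k^d/d!$. We call $d$ its dimension; it is the Gelfand--Kirillov dimension. The positive integer $e$ is its multiplicity. On modules of dimension at most $d$ the multiplicity is additive, if we put $e=0$ for those of smaller dimension. Torsion modules have $d\le5$. We also use Gabber's inequality \cite[Chap.~9]{KL}: if $K$ is a finitely generated module over the enveloping algebra $\mathcal U$ of a complex algebraic Lie algebra, then $\operatorname{GKdim}(\mathcal U/\operatorname{Ann}K)\le2\operatorname{GKdim}K$. As $U$ is simple and has dimension $6$, \emph{every non-zero finitely generated $U$-module has $d\ge3$}. The real case follows by complexification.

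\medskip
\noindent(II) {\it Let $K$ be a finitely generated torsion $U$-module and $L\subset K$ a submodule of dimension at most $d$. Let $v\in K$ and $0\ne\rho\in U$. Then there is $w\in L$ such that the image of $L$ in $K/U(v+\rho w)$ has dimension less than $d$.}
\medskip

We use induction on the multiplicity of $L$ in dimension $d$. If it is zero, take $w=0$. Otherwise choose a submodule $S\subset L$ of least positive multiplicity. By the inductive hypothesis for $L/S\subset K/S$, we can change $v$ by an element of $\rho L$ so that the image of $L$ in $K/(Uv+S)$ has dimension less than $d$.

Let $S'$ be the largest submodule of $S$ of dimension less than $d$, and choose $u\ne0$ with $uv=0$. Since $U$ is simple, $u\rho$ does not annihilate $S/S'$. So there is $w\in S$ with $u\rho w\notin S'$. The module $U(v+\rho w)$ contains $u\rho w$. By minimality this element generates a submodule of $S$ with the same multiplicity as $S$. Hence the image of $S$ in $K/U(v+\rho w)$ has dimension less than $d$. Since $U(v+\rho w)+S=Uv+S$, the same holds for the image of $L$. This proves (II).

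For $T$ as in (\ref{T}) put $\overline T=T/\cA T^\circ$. By (\ref{weyl}), every vector of weight $\pm1$ lies in the submodule generated by the vectors of weight zero. So the generator of $M_2$ is annihilated by all $W_I$ in the quotient, and that of $M_{-2}$ by all $Z^I$. Therefore $\overline T$ is $\CC[Z]$, $\CC[W]$ or $\CC[Z]\oplus\CC[W]$ respectively. In each case it is simple in our category, because in the real case conjugation exchanges the two non-isomorphic summands.

\medskip
\noindent(III) {\it Let $P=M(X)$, where $N\ge r+3$, and suppose there is a non-zero homomorphism $P\to\overline T$. Then $P\oplus T\cong P'\oplus T$ implies $P\cong P'$.}
\medskip

The isomorphism gives a surjection $(f,g):P\oplus T\to T$ with kernel $P'$. For any $s:P\to T$, replacing $f$ by $f+gs$ amounts to an automorphism of $P\oplus T$, so it preserves surjectivity and the isomorphism class of the kernel. We shall make $f$ itself surjective by such replacements. That is sufficient. For if $f\tau=1$, the automorphism $(p,t)\mapsto(p+\tau(1-g)t,\,t)$ turns $(f,g)$ into $(f,1)$, whose kernel is isomorphic to $P$.

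First we make $f$ map onto $\overline T$. If it does not, the induced map to the simple module $\overline T$ is zero, and $g$ maps onto $\overline T$. By projectivity the given homomorphism $P\to\overline T$ is then induced by some $gs$, which we add to $f$.

Secondly, there are vectors $e_1,\dots,e_N\in P^\circ$ and homomorphisms $\pi_1,\dots,\pi_N:P\to M_0$ without common kernel such that
\begin{equation}\label{dual}
\pi_j(e_i)=\delta_{ij}\rho_i\,,\qquad 0\ne\rho_i\in U\,.
\end{equation}
For a summand $M_n$ with $n\ge0$ take $e=(a_0)^n$, and let $\pi$ be right multiplication by $(\bar a_{0'})^n$. For $n<0$ exchange $a_0$ with $\bar a_{0'}$ and use the exponent $|n|$. This $\pi$ is injective on $M_n$ because $R$ is a domain, and $\pi(e)=(a_0\bar a_{0'})^{|n|}$ is real. For a real summand $M_n\oplus M_{-n}$ take the vectors $e+\bar e$, $i(e-\bar e)$ and the homomorphisms $\pi+\bar\pi$, $-i(\pi-\bar\pi)$. It follows that $P^\circ$ embeds in $U^N$, and that the $e_i$ are a basis of it over the skew field of fractions of $U$. In the same way $T^\circ$ is finitely generated of rank $r$.

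Put $v_i=f(e_i)$ and $L=g(T^\circ)$, so that $f(P^\circ)+L=T^\circ$. For $t\in T^\circ$ consider the homomorphism $s(p)=\pi_i(p)\,t$. By (\ref{dual}), adding $gs$ to $f$ replaces $v_i$ by $v_i+\rho_i\,g(t)$ and leaves the other $v_j$ unchanged. It does not affect the map to $\overline T$, since its image lies in $\cA T^\circ$. We are therefore free to change any $v_i$ by an arbitrary element of $\rho_iL$.

Over the skew field, $T^\circ$ is spanned by the $v_i$ and $L$. Number the $v_i$ so that $v_1,\dots,v_k$ is a basis of their span. If $k<r$, choose $w\in L$ outside this span and add $\rho_{k+1}w$ to $v_{k+1}$. Repeating this, we make $v_1,\dots,v_r$ independent. The module $T^\circ/(Uv_1+\dots+Uv_r)$ is then torsion, so the image of $L$ in it has dimension at most $5$.

Now apply (II) three times, to $v_{r+1}$, $v_{r+2}$ and $v_{r+3}$, each time in the quotient of $T^\circ$ by the preceding vectors. The dimension of the image of $L$ drops to at most $4$, $3$ and $2$. By Gabber's inequality the last image is zero. Thus $L\subset f(P^\circ)$, and so $f(P^\circ)=T^\circ$. The image of $f$ contains $\cA T^\circ$ and maps onto $\overline T$. Hence $f$ is surjective, and (III) is proved.

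If $N\ge4$ in the complex case, or $N\ge5$ in the real case, (III) removes the spectators from (\ref{stab}) one at a time. The required homomorphisms to $\overline T$ exist by (\ref{q}), since $M_{\pm2}$ occurs only when $q_\pm>0$. If $N\le3$, the first four sums determine the list by Newton's identities. There remains the real case $N=4$, with a list $\pm n_1,\pm n_2$. Put $z_i=n_i^2$. The invariants give $z_1+z_2$ and $\psi(z_1)+\psi(z_2)$, where $\psi(z)=z^{3/2}-z^{1/2}$. This function is strictly convex for $z\ge0$, so again the list is determined. The theorem is proved.

Let us return to the system (\ref{dv}). For $m\ne0$ the first equation defines $\Psi_1$, and the second becomes the Klein--Gordon equation for $\Psi_2$. There are four polarizations, and the system is equivalent both to two fields of spin $1/2$ and to uncoupled fields of spins $1$ and $0$. This case is elementary.

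At $m=0$ the situation changes. The equation for $\Psi_2$ is $2F_1$, while the uncoupled Maxwell and scalar equations are $F_2\oplus F_0$. The sums $\sum n_i^2$ are $2$ and $4$. Hence \emph{no local substitution decouples the scalars of the massless Maxwell-like equations}, even if the same further fields are added to both sides. More generally, a multiplet with all $|n_i|\le2$ is determined among such multiplets by its five sums. Any equivalence between different helicity contents must therefore involve a helicity of at least $3/2$.

With such helicities, exact correspondences do exist. Regarded as real systems, the cases $c=1$ and $c=2$ of (\ref{kos}) read
\begin{align}
4\,(\text{Maxwell})\oplus8\,(\text{real scalar})&\ \cong\ (\text{helicity }\tfrac32)\oplus7\,(\text{Weyl})\,,\label{c1}\\
(\text{helicity }2)\oplus6\,(\text{Maxwell})\oplus2\,(\text{real scalar})&\ \cong\ 4\,(\text{helicity }\tfrac32)\oplus4\,(\text{Weyl})\,.\label{c2}
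\end{align}
Every field here obeys its own free equation, without sources. The case $c=0$ fails: the two sides of (\ref{kos}) share the first four sums, but their fifth sums are $12$ and $0$.

The equivalences (\ref{c1}) and (\ref{c2}) have $N=16$, which is the least possible. Indeed, for equivalent multiplets we have shown that
\[
\sum_i t^{n_i}-\sum_i t^{n_i'}=(t-2+t^{-1})^2\sum_{c\ne0}k_c\,t^c\,,\qquad k_c\in\mathbb Z\,,
\]
with $k_c=k_{-c}$ in the real case. If all $n_i$ are even and all $n_i'$ are odd, $t=-1$ gives $N=8\sum(-1)^ck_c$. Thus an equivalence of a purely bosonic massless multiplet with a purely fermionic one requires $8\mid N$ in the complex case and $16\mid N$ in the real case.

Mixed multiplets can be smaller. The lists $(1,1,6,6)$ and $(0,3,4,7)$ both have the sums $4,14,74,434,420$, so
\[
2F_1\oplus2F_6\ \cong\ F_0\oplus F_3\oplus F_4\oplus F_7\,.
\]
This is not a direct sum of the relations (\ref{kos}), and here the cancellation (III) is essential. In general, when all $n_i$ and $n_i'$ are at least $-1$, the fifth sum follows from the others. The equivalences of such complex multiplets then correspond exactly to the solutions of the Prouhet--Tarry--Escott problem of degree three.

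The dependence of the coefficients on $x$ cannot be avoided. The proof of (I) shows that the local maps with constant coefficients are the polynomials in $a,\bar a$. Setting $a=\bar a=0$ respects composition and annihilates all maps between different helicities. So an equivalence with constant coefficients forces the two lists to coincide.

We now compare these results with earlier work. Systems like (\ref{dv}) at $m=0$ go back to Oppenheimer, and for higher spins to Dowker~\cite{Opp}. Simulik and Krivsky~\cite{SK} found bosonic Poincar\'e symmetries of spin $(1,0)$ for the Dirac equation, first in the massless case and then, by means of the Foldy--Wouthuysen transformation, in the massive case. Gsponer~\cite{Gs} argued that the Maxwell equations cannot be put in a spinor form equivalent to the Dirac equation. These papers concern particular spins and particular substitutions. The closest classification results are those of Pohjanpelto and Anco~\cite{PA} and, for the scalar field, of Eastwood~\cite{Ea}. They determine all local symmetries of one massless field, which is the case $n'=\pm n$ of (I), and our proof of (I) follows the Killing spinor method of~\cite{PA}.

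Several of the tools are also known. The operators (\ref{expl}) are Penrose's spin raising and lowering~\cite{PR}, written in Vasiliev's form~\cite{Vas}. The summands of (\ref{q}) count Penrose's twistor charges: one for the Maxwell field and ten for linearized gravity. The two sides of (\ref{kos}) are the bosons and the fermions of an $\mathcal N=4$ doubleton supermultiplet. The operator $Q$ is a combination of odd generators of the complexified $su(2,2|4)$, and $c$ is proportional to the central charge~\cite{GMZ}. That helicity supertraces up to degree three vanish on such multiplets is familiar~\cite{Cu}. Modules like $M_n$ were studied by Musson and Van den Bergh~\cite{MV}, and the related Grothendieck groups by Hodges~\cite{Ho}. Statements (II) and (III) adapt the stable range method of Bass and Stafford~\cite{St}; we have proved them in full because of the quotients $\overline T$ and the real structure. To my knowledge the classification by the sums (\ref{five}) is new, as is the use of $Q$ as an invertible change of variables between bosonic and fermionic equations.

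Finally, the theorem is about linear field equations. The equivalences between different helicity contents do not commute with translations, and nothing is asserted about scalar products, statistics or interactions. Massive fields with reality conditions have not been classified here. The maps (\ref{Q}) are explicit, but for a general pair of equivalent multiplets the proof gives no bound on the order of the substitution. It would be of interest to find the least such order.

\end{document}
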